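\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\RP}{\mathbb R\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\scri}{\mathscr I}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The Einstein-Weyl Equations,\\ Closed Geodesics, and Totally Real Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Holomorphic disks with boundary on a totally real submanifold have become a basic tool for studying geometries with many closed geodesics. LeBrun and Mason used them to describe Zoll surfaces \cite{lmzoll,lmbranch} and split-signature self-dual $4$-manifolds with closed null geodesics \cite{lmfrei}, and Bohr and Paternain have recently used them to construct Zoll magnetic systems \cite{bp}.

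For the Einstein-Weyl equations, the corresponding theory has instead rested on hypotheses at infinity. A {\em Weyl structure} is a conformal class $[g]$ together with a torsion-free connection $\nabla$ preserving it, and it is {\em Einstein-Weyl} if the symmetrized Ricci tensor of $\nabla$ is pointwise proportional to $g$. LeBrun and Mason \cite{lmew} showed that space-time-oriented Lorentzian Einstein-Weyl $3$-manifolds which are globally hyperbolic and conformally compact correspond to orientation-reversing diffeomorphisms of $\CP_1$. The diffeomorphism is the {\em scattering map}, which follows light rays from past infinity to future infinity.

These manifolds are all {\em space-like Zoll}: every maximal space-like geodesic is closed, as an unparameterized immersed curve. Nakata \cite{nakata} discovered this property for the structures arising from small perturbations of the standard totally real sphere in $\CP_1\times\CP_1$. He conjectured that space-like Zoll Einstein-Weyl structures on $S^2\times\RR$ correspond to totally real spheres, at least near the standard examples. The last paragraph of \cite{lmew} asks whether diffeomorphisms of $\CP_1$ account for all Einstein-Weyl $3$-manifolds whose space-like geodesics are simple closed curves. Honda \cite{honda}, extending joint work with Nakata, has since constructed families of such manifolds from hyperelliptic curves, and notes that it is unclear whether they satisfy the hypotheses of \cite{lmew}.

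In this article we classify all space-like Zoll Einstein-Weyl $3$-manifolds. Manifolds are connected, and smooth means $C^\infty$. Nothing is assumed about topology, causality, or behavior at infinity, and the closed geodesics are not assumed to be simple or to have locally bounded periods. Call $\psi:\CP_1\to\CP_1$ {\em admissible} if it is an orientation-reversing homeomorphism whose graph is a smooth totally real submanifold of $\CP_1\times\CP_1$.

\begin{main}\label{A}
A twistor construction $\psi\mapsto M_\psi$ gives a bijection between
\begin{itemize}
\item admissible homeomorphisms $\psi$ of $\CP_1$; and
\item smooth, space-time-oriented, space-like Zoll, Lorentzian Einstein-Weyl $3$-manifolds.
\end{itemize}
Each of these manifolds is globally hyperbolic and diffeomorphic to $S^2\times\RR$, and all its space-like geodesics are simple.
\end{main}

Here $\psi$ is taken up to composition on either side with M\"obius transformations. Manifolds are taken up to diffeomorphisms preserving $[g]$, $\nabla$, and the space and time orientations. The correspondence of \cite{lmew} sits inside this one as follows.

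\begin{main}\label{B}
A space-time-oriented Lorentzian Einstein-Weyl $3$-manifold is globally hyperbolic and conformally compact, in the sense of \cite{lmew}, iff it is isomorphic to $M_\psi$ for a diffeomorphism $\psi$. In this case $\psi$ is its scattering map.
\end{main}

The statement of Theorem \ref{B} is due to LeBrun and Mason. We will quote their construction for the ``if'' part, and prove the rest, the details of which they left to the reader.

The inclusion is strict. Write $\CP_1=\{(\xi,h)\in\CC\times\RR : |\xi|^2+h^2=1\}$, and set
\begin{equation}\label{example}
\psi(\xi,h)=\left(\overline{\xi}\sqrt{1+h^2+h^4},\;h^3\right).
\end{equation}
This is a real-analytic homeomorphism. Its differential is nowhere zero and has non-positive determinant, so it is nowhere complex linear, and $\psi$ is admissible. But $d\psi$ has rank one along the equator. Hence $M_\psi$ is not conformally compact and does not arise from any diffeomorphism, so the question of \cite{lmew} has a negative answer. On the other hand, every sphere $C^1$-close to the standard one is an admissible graph. Theorem \ref{A} therefore confirms Nakata's conjecture near the standard sphere, and determines which spheres occur globally.

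The orientation hypothesis can also be removed. Let $\mathfrak a$ denote the antipodal map of $\CP_1$.

\begin{main}\label{C}
The space-like Zoll Lorentzian Einstein-Weyl $3$-manifolds which admit no space-time orientation are precisely
\begin{itemize}
\item the quotient of de Sitter space by $\pm1$; and
\item the quotients $M_\psi/\ZZ_2\approx\RP^2\times\RR$, where $\psi$ is admissible and commutes with $\mathfrak a$, and the involution is induced by $\mathfrak a\times\mathfrak a$.
\end{itemize}
\end{main}

Several of our tools are borrowed. The construction of a twistor space by collapsing the boundary of a disk bundle comes from \cite{lmzoll}, and was outlined for the present setting in \cite{lmew}; compare also \cite{bp,eg}. The use of area as a time function, the doubling of disks, the comparison of boundary angles, and the continuity method come from \cite{lmew,lmbranch}. The main new points are the derivation of the global structure of $M$ from closedness alone, the proof that the resulting totally real sphere is a graph, and the treatment of graphs which are tangent to the rulings.

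\bigskip

We start with the local geometry of a space-time-oriented Lorentzian Weyl $3$-manifold $M$. The complex null planes at $m\in M$ form a conic, and the real ones form a circle $N_m$ in it. We identify $N_m$ with the circle of future null directions, and orient it by the space orientation. Let $\cZ_m$ be the closed half of the conic with oriented boundary $N_m$. This defines a disk bundle $\cZ\to M$ with boundary $N$. In a suitable local coframe, $[g]=[(e^1)^2-e^0e^2]$, and the points of $\cZ_m$ are the kernels of
$$\alpha=e^0+2\zeta e^1+\zeta^2e^2,\qquad \operatorname{Im}\zeta\geq0,$$
with $\zeta=\infty$ allowed. For a real vector $v\neq0$, the quadratic $\alpha(v)$ has two real roots, a double root, or no real root, according as $v$ is space-like, null, or time-like. Parallel transport of null planes is given by the vanishing of a form
\begin{equation}\label{beta}
\beta=d\zeta+\eta_0+\zeta\eta_1+\zeta^2\eta_2,
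\end{equation}
where the $\eta_j$ are real $1$-forms on $M$. Let $\cI\subset T^*\cZ\otimes\CC$ be the sub-bundle spanned by $\alpha$ and $\beta$. We will use Cartan's criterion \cite{cartan,hitchin}, in the form given in \cite[\S3]{nakata}: {\em the structure is Einstein-Weyl iff $\cI$ is involutive}, meaning that $d\alpha\equiv d\beta\equiv0 \bmod \cI$.

Assume that this holds. Then $\alpha=\beta=0$ defines a foliation of $N$ by surfaces, the lifts of the totally geodesic null surfaces of $M$. By a {\em chart} we mean a local submersion $\pi$ from $N$ to $\RR^2$ whose fibers are plaques. A chart maps arcs of the circles $N_m$ to oriented immersed plane curves, and
\begin{quote}
$(*)$ the normal displacement of $\pi(N_m)$ produced by $v\in T_mM$ is a nowhere zero multiple of $\alpha(v)$.
\end{quote}
Indeed, the conormal of the curve pulls back to a non-zero element of $\cI$ which annihilates $TN_m$. We orient all charts so that future-pointing time-like vectors move the curves to their right. Let $\theta$ and $\kappa$ be the tangent angle and curvature of the curves, regarded as functions on the domain of the chart. A non-zero quadratic has no triple root, so $(*)$ shows that $(\theta,\kappa)$ are local coordinates on each leaf. The level curves of $\theta$ in a leaf are the lifted null geodesics.

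Let $\cS$ be the connected $5$-manifold of pairs $(a,b)$ of distinct points in the same fiber of $N$. It double covers the space of space-like tangent lines by $(a,b)\mapsto a\cap b$. Parallel transport of $a$ and $b$ along $a\cap b$ defines a line field on $\cS$, whose integral curves $(a_t,b_t)$ cover the space-like geodesics. The curves $a_t$ and $b_t$ each stay in a leaf, and $\theta$ has non-zero derivative along both. Choose a vector field spanning this line field, so that $\theta(a_t)$ increases. We call the curves $a_t$ the {\em geodesics of the leaf}. In the coordinates $(\theta,\kappa)$ they are the graphs of the solutions of a second-order equation for $\kappa(\theta)$, with $b$ specifying the slope.

{\em From now until the end of Lemma \ref{graph}, $M$ is a space-time-oriented, space-like Zoll Einstein-Weyl $3$-manifold.} All orbits in $\cS$ are then closed. Charts at $a$ and at $b$ together give coordinates transverse to the flow, so the return map of an orbit is the germ $h^+\times h^-$, where $h^+$ and $h^-$ are the holonomies of the loops $a_t$ and $b_t$. A flow with closed orbits need not have locally bounded periods \cite{sullivan}, and our first three lemmas deal with this difficulty.

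\begin{lem}\label{germ}
Let $h$ be the holonomy of a loop $a_t$, traversed any number of times. The eigenvalues of $dh$ have modulus one. If $dh$ is unipotent but not the identity, then $h$ fixes the $2$-jet of every curve tangent to its eigenline.
\end{lem}

\begin{proof}
A closed orbit meets a compact transversal finitely often. So there is a small closed disk $B$ about $0$ such that any point whose forward or backward $h$-orbit stays in $B$ is periodic. The stable manifold theorem now gives the first assertion.

In the unipotent case, choose a function $u$ with $u(0)=0$ and $du\neq0$ on the eigenline, and set $w=u\circ h-u$. Then $(u,w)$ are coordinates in which
$$h(u,w)=\left(u+w,\;w+cu^2+c'uw+c''w^2+O(3)\right).$$
This sends the $2$-jet $w=\lambda u^2$ to $w=(\lambda+c)u^2$. Suppose that $c\neq0$. For suitable constants $r,s$, the function $W=w+ruw+su^2$ satisfies
$$W\circ h-W=c(u^2+w^2)+O(3).$$
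After shrinking $B$, the origin is therefore the only periodic orbit contained in $B$, and so the forward orbit of every other point leaves $B$. Following a classical argument of Birkhoff, take non-zero points $p_j\to0$, and let $q_j=h^{n_j}(p_j)$ be the last iterate before the first exit from $B$. Then $n_j\to\infty$. A limit point $q$ of the $q_j$ has its backward orbit in $B$, and $q\neq0$ because $h(q)$ is not interior to $B$. This is a contradiction.
\end{proof}

The next lemma adapts Montgomery's argument \cite{mont} for pointwise periodic homeomorphisms.

\begin{lem}\label{baire}
Let a countable group act on $\RR^2$ by orientation-preserving diffeomorphisms, with every stabilizer infinite cyclic. Then some element other than $1$ acts trivially.
\end{lem}

\begin{proof}
Let $K_y$ be the subgroup of elements which act trivially near $y$, and let $R=\{y:K_y\neq1\}$. This set is open, and it is dense by Baire's theorem. Moreover, $K_y$ is locally constant on $R$. To see this, let $\sigma$ generate $K_y$, and let $V\ni y$ be a component of the interior of its fixed set. If $y'\in V$, each $\sigma'\in K_{y'}$ lies in a cyclic group with $\sigma$. It thus preserves $V$ and acts there with finite order. Being an isometry of some metric on $V$, and trivial near $y'$, it is trivial on $V$. So $K_{y'}=K_y$.

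It remains to show that $E=\RR^2-R$ is empty. By local constancy, $E$ has no isolated points. If $E\neq\varnothing$, Baire's theorem gives an open disk $B$ meeting $E$, and an element $\sigma\neq1$ fixing $E\cap B$ pointwise. Let $V$ be a component of $R\cap B$, with group $K_V$, and choose $y\in\partial V\cap B\subset E$. Both $\sigma$ and $K_V$ fix $y$, so $\sigma^n\in K_V$ for some $n\geq1$. Thus $d\sigma_y$ has finite order, and is conjugate to a rotation. It has eigenvalue $1$, since $y$ is a non-isolated fixed point, so it is the identity. For $w\in V$ tending to $y$ we then have
$$0=\sum_{j=0}^{n-1}(\sigma^{j+1}w-\sigma^jw)=n(\sigma w-w)+o(|\sigma w-w|).$$
Hence $\sigma$ fixes a non-empty open subset of $V$, and $\sigma\in K_V$. As $V$ was arbitrary, $\sigma$ is trivial on $R\cap B$, and so on $B$. This contradicts $E\cap B\neq\varnothing$.
\end{proof}

Let $L$ be a leaf, with universal cover $\tilde L$ and deck group $\Gamma$. Continuing a chart along $\tilde L$ gives a local diffeomorphism $(\theta,\kappa):\tilde L\to\RR^2$, where $\RR^2$ is viewed as the universal cover of the space of $2$-jets of oriented curves through a point. This map is equivariant, with $\Gamma$ acting on the target by lifts of its holonomy. The action on $\theta$ depends only on the lifted linear holonomy, and commutes with translation by a half-turn. Let $Y$ be the space of geodesics of $\tilde L$. A geodesic meets each level set of $\theta$ at most once, so initial data along these level sets make $Y$ into a connected, possibly non-Hausdorff, surface.

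\begin{lem}\label{finite}
Every return map has finite order. For every leaf, $(\theta,\kappa)$ embeds $\tilde L$ in $\RR^2$ with connected level sets of $\theta$, each geodesic of $\tilde L$ is a graph over the entire $\theta$-axis, and $Y\approx\RR^2$.
\end{lem}

\begin{proof}
The stabilizer in $\Gamma$ of $\gamma\in Y$ is the group of periods of the corresponding closed orbit, so it is infinite cyclic. A generator $\sigma$ has holonomy $(h^+)^{\pm1}$. A chart at $b$ gives coordinates on $Y$ near $\gamma$, and in these coordinates $\sigma$ acts by $(h^-)^{\pm1}$. Such coordinates also give $Y$ a $\Gamma$-invariant orientation.

Call $\gamma$ {\em full} if $\theta(\gamma)=\RR$. The interval $\theta(\gamma)$ is invariant under $\sigma$, and no non-trivial power of $\sigma$ has a fixed point in it. If it has a finite end-point, $\sigma$ fixes this point and all its translates by half-turns. Thus $\gamma$ is full iff $\theta$ varies by more than a half-turn along it, and this is an open condition. If $h^+$ has finite order, a power of $\sigma$ acts on $\theta$ by a non-zero translation, so $\gamma$ is full.

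We claim that if one geodesic of $\tilde L$ is full, then all are. Otherwise, let $W\neq Y$ be a component of the set of full geodesics. In coordinates near a point of $\partial W$, choose a round open disk $B\subset W$ whose boundary contains some $\gamma\notin W$. This $\gamma$ is not full. Let $\sigma$ generate its stabilizer. The three domains $B,\sigma B,\sigma^2B$ have smooth boundaries through $\gamma$, so two of them overlap, and hence $\sigma^2W=W$.

Let $\theta_0$ be a finite end-point of $\theta(\gamma)$. Since $W$ is connected, all its members cross $\{\theta=\theta_0\}$ in the same component $\ell$. Hence $\sigma^2\ell=\ell$. The linear holonomy of $\sigma^2$ preserves orientation and fixes the ray $\theta_0$, so it has positive eigenvalues, and it is unipotent by Lemma \ref{germ}. It is not the identity, because $\sigma^2$ fixes $\theta_0$ but moves the points of $\theta(\gamma)$. By Lemma \ref{germ} again, $\sigma^2$ preserves $\kappa|_\ell$. But $\kappa$ is strictly monotone on $\ell$. The deck transformation $\sigma^2\neq1$ therefore fixes $\ell$ pointwise, which is impossible. This proves the claim.

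Call a leaf full if its geodesics are. In a full leaf the level sets of $\theta$ in $\tilde L$ are connected, as above, because every point lies on a geodesic and $Y$ is connected. So $(\theta,\kappa)$ is injective, and initial data along $\theta=0$ identify $Y$ with $\RR^2$. By Lemma \ref{baire}, $h^-$ then has finite order for every geodesic of the leaf. Interchanging $a$ and $b$, we see that if one leaf meeting $N_m$ is full, then all leaves meeting $N_m$ are full. This property of $m$ propagates along space-like geodesics, and any two points of $M$ are joined by a broken space-like geodesic. It therefore suffices to find one full leaf.

Take any leaf. A coordinate patch of $Y$ is covered by the fixed sets of the elements $\sigma\neq1$ of $\Gamma$, each of which is a countable union of compact sets. One of these has interior, so some geodesic has $h^-$ of finite order. The leaf containing its $b_t$ is full.
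\end{proof}

Each orbit now has an invariant neighborhood which is the suspension of a finite-order diffeomorphism of a ball. The least period for which the return germ is trivial is consequently a smooth function on $\cS$, and we rescale the flow to make it $1$. During this time $\theta(a_t)$ makes $k\geq1$ complete turns, where $k$ is constant because $\cS$ is connected. By symmetry, $\theta(b_t)$ also makes $k$ turns, in one direction or the other. The time-one flow defines a central element $\sigma\in\Gamma$, which acts by $(\theta,\kappa)\mapsto(\theta+2\pi k,\kappa)$ and preserves every geodesic.

Let $P$ be the space of leaves, and let $\rho:Y\to P$ send a geodesic to the leaf containing its $b_t$.

\begin{lem}\label{orbifold}
The space $P$ is an oriented Hausdorff $2$-orbifold. If $L$ has trivial holonomy, then setting $\rho(\infty)=L$ extends $\rho$ to an orbifold covering $Y\cup\{\infty\}\to P$.
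\end{lem}

\begin{proof}
Two distinct geodesics of $\tilde L$ are periodic graphs which can only meet transversely. Their number of crossings per period is therefore constant on the connected space of pairs of distinct points of $Y\approx\RR^2$. Some pairs do cross, so {\em any two geodesics of $\tilde L$ meet}. In particular a geodesic, which is compact modulo $\sigma$, meets all its $\Gamma$-translates. As in the argument of Calabi and Markus \cite{cm}, proper discontinuity forces $\Gamma/\langle\sigma\rangle$ to be finite. Every holonomy group is thus finite, and acts by rotations in a suitable chart.

Suppose that $n_j\to n$ and $n_j'\to n'$ in $N$, where $n_j$ and $n_j'$ lie in a common leaf. Lift both sequences to convergent sequences in $\cS$. The resulting geodesics through $n_j$ and $n'_j$ meet, so these points are joined by two geodesic arcs of parameter length at most $1$. A subsequence of these paths converges to a path in a leaf from $n$ to $n'$, whose holonomy takes the plaque of $n_j$ to that of $n'_j$ for large $j$ in the subsequence. The leaf relation is therefore closed, and $P$ is Hausdorff. Taking $n=n'$ shows that $P$ is locally the quotient of a transversal by its holonomy group.

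The map $\rho$ is locally an orbifold chart. To study it near $\infty$, fix a geodesic $\gamma=(a_t,b_t)$ of $\tilde L$. Let $A$ be the annulus of pairs $(t,c)$, where $t\in\RR/\ZZ$ and $c$ lies in the open arc of the fiber of $N$ running from $a_t$ to $b_t$. Let $q(t,c)\in Y-\{\gamma\}$ be the geodesic with initial data $(a_t,c)$. The preimages under $q$ of a geodesic are its crossings with $\gamma$ of one sign. So $q$ is a local diffeomorphism with fibers of constant finite cardinality, and hence a finite covering.

Continue a chart $\pi$ around the loop $b_t$, with $\pi(b_t)=0$. For $c$ near $b_t$, the points $\pi(c)$ trace out arcs leaving $0$, whose initial direction turns $k$ times at non-zero speed. In polar coordinates, $(t,c)\mapsto\pi(c)$ is thus a $k$-fold covering of a punctured disk by a neighborhood of this end of $A$. As $\pi(c)$ is a coordinate for $q(t,c)$, the degree of $q$ is $k$.

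The other end of $A$, where $c\to a_t$, must cover the end $\infty$ of $Y$. The same argument, with a chart continued around $a_t$, shows that near this end $\rho\circ q$ is a $k$-fold covering of a punctured neighborhood of the regular point $L\in P$. Since $q$ is already $k$-to-one, the extension of $\rho$ is continuous and injective near $\infty$. It is therefore locally an orbifold chart everywhere. Its domain is compact, so it is a covering.
\end{proof}

Write $UTP$ for the bundle of tangent rays of a surface $P$.

\begin{lem}\label{global}
The leaves are the fibers of a submersion $\pi:N\to P\approx S^2$, and $\pi$ embeds each $N_m$ as a Jordan curve $C_m$. Let $P_m^+$ and $P_m^-$ be the open domains to the left and right of $C_m$, and let $\Omega(m)$ be the area of $P_m^+$ for any smooth area form of total mass $1$. Then:
\begin{itemize}
\item[(i)] the tangent ray of $C_m$ and $\Omega$ define a diffeomorphism $N\to UTP\times(0,1)$;
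\item[(ii)] the curves $C_m$ with a given tangent ray at $x$ cover $P$, and in this family $\overline{P_m^+}$ shrinks to $x$ as $\Omega\to0$, while $\overline{P_m^-}$ shrinks to $x$ as $\Omega\to1$;
\item[(iii)] the level sets of $\Omega$ are Cauchy surfaces diffeomorphic to $S^2$, and all space-like geodesics are simple.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that all holonomy is trivial. Then $P$ is an oriented surface covered by a sphere, so $P\approx S^2$, and for each leaf $x\in P$ the map $\rho:Y\to P-\{x\}$ is a bijection. The points $b\in N_m-\{a\}$ give distinct geodesics through $a$, so $\pi$ embeds $N_m$. By $(*)$, $d\Omega$ is positive on every future-pointing time-like or null vector.

Let $\ell$ be a null geodesic in the leaf $x$. A lift of $\ell$ to $\tilde L$ meets every geodesic exactly once. Thus each $y\neq x$ lies on $C_m$ for exactly one point of $\ell$, and by $(*)$ it passes there from $P_m^-$ to $P_m^+$ as time increases. The compact sets $\overline{P_m^+}$ are therefore nested, with intersection $\{x\}$, and the same holds for the $\overline{P_m^-}$. In particular, $\Omega$ maps $\ell$ diffeomorphically onto $(0,1)$.

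Since $\rho$ is injective and $\Gamma$-invariant, $\Gamma$ stabilizes every geodesic. All return maps are trivial, so $\Gamma=\langle\sigma\rangle$, and the leaf contains exactly $k$ null geodesics for each ray at $x$. The local diffeomorphism $N\to UTP\times(0,1)$ is thus a $k$-fold covering. It sends the loop $N_m$ to the tangent lift of a Jordan curve, which generates $\pi_1(UTP)=\ZZ_2$. Hence $k=1$, which proves (i) and (ii).

By (i), $\Omega:M\to(0,1)$ is proper. Since it increases at a non-zero rate in all future causal directions, its level sets are compact Cauchy surfaces. Each is oriented and carries a circle bundle diffeomorphic to $UTP\approx\RP^3$, so each is a sphere. A space-like geodesic is a graph over $\theta\in\RR/2\pi\ZZ$ in a leaf, and the leaf injects into $M$ because the $C_m$ are embedded. This proves (iii).

In general, Lemma \ref{orbifold} gives $P=S^2/G$, where $S^2=Y\cup\{\infty\}$ and $G$ is a finite orientation-preserving group. Pulling back this covering gives a connected $G$-covering $\hat N\to N$, whose leaves are the fibers of a submersion $\hat N\to S^2$. If $a\in L\cap N_m$, the map $N_m\to P$ lifts to $S^2$: fix a lift of $a$ to $\tilde L$, send $b$ to the geodesic with initial data $(a,b)$, and send $a$ to $\infty$. So $\hat N\to N$ is trivial over $N_m$, and is induced by a $G$-covering $\hat M\to M$. The previous case applies to $\hat M$. If we choose a $G$-invariant area form, $G$ acts freely on each level sphere of $\Omega$, preserving orientation. Hence $G$ is trivial.
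\end{proof}

\bigskip

We can now build the twistor space of $M$. Let $\Sigma$ be a level set of $\Omega$. A point of $\cZ-N$ is a complex null plane, and contains a unique real line, which is time-like. This line tends smoothly to the null line of the plane at points of $N$. Take the vector on it with $d\Omega=1$, and lift it horizontally. We obtain a smooth vector field on $\cZ$, tangent to $N$ and annihilated by $\cI$, whose orbits are the lifted time-like and null geodesics. Its flow preserves $\cI$ and identifies $\cZ$ with $\cZ|_\Sigma\times(0,1)$.

\begin{lem}\label{surface}
There is a compact complex surface $Z$, containing $P$ as a smooth totally real submanifold, and a smooth surjection $f:\cZ\to Z$ extending $\pi$, such that $f^*\Lambda^{1,0}=\cI$, $f^{-1}(P)=N$, and the fibers over $Z-P$ are the lifted time-like geodesics. These properties determine $(Z,P)$ up to biholomorphism. Each $\cZ_m$ is embedded by $f$ as a holomorphic disk $D_m$.
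\end{lem}

\begin{proof}
On the interior of $\cZ|_\Sigma$, the bundle $\cI$ restricts to the $(1,0)$-forms of an integrable almost-complex structure. We must extend this structure after collapsing the boundary $N|_\Sigma\cong UTP$ to $P$.

Identify $P$ with the real points of $Q=\{z\in\CC^3:\sum z_j^2=1\}$. Call a function or form {\em flat} if it vanishes to infinite order along $N$. By Borel's lemma, $\pi$ has a smooth extension $\Phi:\cZ\to\CC^3$ with $\partial_{\bar\zeta}\Phi$ flat. Dividing by $(\sum\Phi_j^2)^{1/2}$ near $N$, we may assume that it takes values in $Q$ there.

The annihilator of $\cI$ is locally spanned by $\partial_{\bar\zeta}$ and two vector fields $V_1,V_2$ with coefficients holomorphic in $\zeta$. Along $N$, the $V_j$ can be taken tangent to the leaves modulo $\partial_{\bar\zeta}$. Then $V_j\Phi$ vanishes on $N$, and $\partial_{\bar\zeta}V_j\Phi=V_j\partial_{\bar\zeta}\Phi$ is flat. By induction on normal derivatives, $V_j\Phi$ is flat. For local holomorphic coordinates $w_1,w_2$ on $Q$, there are thus flat forms $\epsilon_j$ with
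\begin{equation}\label{flat}
\Phi^*dw_j-\epsilon_j\in\cI .
\end{equation}

The inward normal derivative of $\Phi$ along $N_m$ is $i$ times the tangent vector of $C_m$, and $iTP$ is a normal bundle for $P\subset Q$. By Lemma \ref{global}(i), the expression of $\Phi|_{\cZ|_\Sigma}$ in polar coordinates around $P$ is therefore a diffeomorphism of a collar onto $UTP\times[0,\delta)$. Use it to glue a neighborhood of $P$ in $Q$ to the interior of $\cZ|_\Sigma$. This gives a compact smooth manifold $Z$. A form which is flat in polar coordinates is smooth in Cartesian coordinates, and vanishes on $P$. So (\ref{flat}) shows that our almost-complex structure extends smoothly, and agrees along $P$ with that of $Q$. It is integrable by continuity, and the Newlander-Nirenberg theorem applies.

Let $f$ be the composite $\cZ\to\cZ|_\Sigma\to Z$. The equality $f^*\Lambda^{1,0}=\cI$ holds off $N$. It extends to $N$ because $\pi$ is a submersion onto a totally real surface. Since $\beta(\partial_\zeta)=1$, each $f|_{\cZ_m}$ is a holomorphic immersion. It is injective because $C_m$ is embedded and no time-like geodesic returns to $m$. Finally, two such surfaces $Z$ are related by a homeomorphism which is holomorphic off $P$. It is holomorphic everywhere, since a real surface in a complex surface is removable for continuous holomorphic functions.
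\end{proof}

\begin{lem}\label{quadric}
There is a biholomorphism $(\varpi_1,\varpi_2):Z\to\CP_1\times\CP_1$ such that the fibers of $\varpi_1$ and $\varpi_2$ have the respective homology classes
$$F_1=[D_m-\overline{P_m^+}],\qquad F_2=[D_m+\overline{P_m^-}].$$
\end{lem}

\begin{proof}
The manifold $Z$ is a union of two disk bundles over $S^2$ along their boundaries, so it is simply connected, with Euler characteristic $4$. By Noether's formula its signature is divisible by $4$, and hence is zero. Thus $c_1^2=8$ and $\chi(\mathcal O)=1$. It follows \cite[Chapter IV]{bhpv} that $Z$ is projective, with $H^1(\mathcal O)=H^2(\mathcal O)=0$. In particular, each integral class determines a holomorphic line bundle.

The classes $F_j$ do not depend on $m$, and $F_2-F_1=[P]$. The conormal bundle of $D_m$ is spanned by $\alpha$, so the normal variations of $D_m$ given by $T_mM$ are the quadratics $\alpha(v)$. For time-like $v$ there is one simple interior zero, and none on the boundary. The normal Maslov index is therefore $2$, and the total index is $4$. Since $\Lambda^2TP$ trivializes the anti-canonical bundle over $P$, this gives $c_1\cdot F_j=2$.

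If $m'$ is slightly to the future of $m$ on a time-like curve, then $D_m$ and $D_{m'}$ meet transversely in one point, while $\overline{P_m^+}$ and $\overline{P_{m'}^-}$ are disjoint. Hence $F_1\cdot F_2=1$. We also have $c_1\cdot[P]=0$, and $[P]^2=-2$ by total reality. So $F_1=\frac14c_1+s[P]$ for some $s$, and $1=\frac12-2s(s+1)$. This gives $s=-\frac12$ and $F_1^2=F_2^2=0$. In particular, the $F_j$ form an integral basis.

Let $E\subset Z$ be an irreducible curve. It does not contain $P$, so by Lemma \ref{global}(ii) some $\overline{P_m^+}$ is disjoint from $E$. Positivity of intersections with $D_m$ then gives $F_1\cdot E\geq0$, and similarly $F_2\cdot E\geq0$. Thus every curve is a non-zero combination of the $F_j$ with non-negative integer coefficients, and every effective divisor of class $F_j$ is reduced and irreducible.

Since $(K_Z-F_j)\cdot F_j=-2$, Serre duality gives $h^2(F_j)=0$, and Riemann-Roch gives $h^0(F_j)\geq2$. Distinct members of $|F_j|$ are disjoint, so a pencil in $|F_j|$ defines a holomorphic map $\varpi_j:Z\to\CP_1$. Each fiber of $\varpi_1$ meets each fiber of $\varpi_2$ exactly once. Hence $(\varpi_1,\varpi_2)$ is bijective, and so biholomorphic.
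\end{proof}

Let $D$ be the closed unit disk and $\Delta$ its interior. We will twice use the following fact about a smooth map $u:D\to\CP_1$ which is univalent on $\Delta$.
\begin{quote}
$(**)$ In an upper half-plane coordinate centered at a boundary point, and a coordinate centered at its image, $u=v\zeta^n+O(|\zeta|^{n+1})$ with $v\neq0$ and $n\in\{1,2\}$. The image of any open half-disk about $0$ contains the points $sve^{i\phi}$, for $\phi$ in any given compact subset of $(0,n\pi)$ and all sufficiently small $s>0$.
\end{quote}
Indeed, after moving some other omitted value to $\infty$, Koebe's distortion theorem bounds $|u'|$ below by a positive multiple of the distance to the boundary. This gives the first statement, and the second follows from Rouch\'e's theorem.

\begin{lem}\label{graph}
The sphere $P\subset\CP_1\times\CP_1$ is the graph of an admissible homeomorphism, and both $\varpi_j$ are injective on each $D_m$.
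\end{lem}

\begin{proof}
Put $p=\varpi_1|_P$ and $u_m=\varpi_1|_{D_m}$. The degree of $p$ is $F_1\cdot[P]=1$. Since $F_1^2=0$, for each regular value $w\notin p(C_m)$ of $p$ we have
\begin{equation}\label{count}
\#u_m^{-1}(w)=\sum_{x\in P_m^+,\ p(x)=w}\operatorname{sign}\det dp_x ,
\end{equation}
where the left side is counted with multiplicity. Given any $x\in P$, we can make $P_m^+$ an arbitrarily small neighborhood of $x$, by using Lemma \ref{global}(ii) and then moving $m$ slightly to the future. So every sign in (\ref{count}) is positive. It follows that $p$ has non-negative Jacobian, that each regular value has exactly one preimage, and that each $u_m$ is either constant or univalent on the interior.

Suppose that $u_m$ is constant. By (\ref{count}), the Jacobian of $p$ vanishes on $P_m^+$. Then $u_{m'}$ is also constant for all $m'$ to the past of $m$ on a time-like geodesic. These disks share a point, so the constants agree. The curves $C_{m'}$ thus sweep out an open subset of $P$ lying in a fiber of $\varpi_1$, contrary to total reality. So every $u_m$ is univalent.

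Now suppose that $p(x)=p(y)$ with $x\neq y$. These cannot both be regular points, so we may assume that $dp$ annihilates a ray at $x$. By Lemma \ref{global}(ii), some $C_m$ is tangent to this ray and passes through $y$. Apply $(**)$ to $u_m$ at $x$, where $n=2$, and at $y$. The two sectors overlap, which contradicts univalence. Hence $p$ is injective, and is an orientation-preserving homeomorphism. By (\ref{count}) and the open mapping theorem, $u_m$ maps the interior of $D_m$ onto $p(P_m^+)$, so it is injective on all of $D_m$.

The same argument applies to $\varpi_2$, with $P_m^-$ in place of $P_m^+$, and with the signs and the direction of time reversed. Thus $\psi=\varpi_2\circ p^{-1}$ is admissible.
\end{proof}

The two factors are distinguished by the orientation of $P$. We have therefore attached to $M$ an admissible $\psi$, unique up to M\"obius transformations of its domain and range.

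\bigskip

For the opposite construction, let $\psi$ be any admissible homeomorphism. Let $P\subset Z=\CP_1\times\CP_1$ be its graph, oriented by $\varpi_1$. A {\em welding disk} is a continuous map $f=(f_1,f_2):(D,\partial D)\to(Z,P)$, holomorphic on $\Delta$, such that both $f_j$ are injective on $D$. Since $P$ is smooth and totally real, $f$ is smooth up to the boundary \cite{chirka}. If $P^\pm$ are the domains to the left and right of the Jordan curve $f(\partial D)$, then
\begin{equation}\label{sides}
f_1(\Delta)=\varpi_1(P^+),\qquad f_2(\Delta)=\varpi_2(P^-),
\end{equation}
because $\psi$ reverses orientation. In particular $f(\Delta)$ is disjoint from $P$.

\begin{lem}\label{embedded}
A welding disk is a smooth embedding of normal Maslov index $2$. Any sufficiently $C^1$-close holomorphic disk with boundary on an admissible graph is again a welding disk.
\end{lem}

\begin{proof}
Suppose that $df$ vanishes at a boundary point with image $x$. By $(**)$, in local coordinates $f=x+v\zeta^2+O(|\zeta|^3)$, where both components of $v$ are non-zero. Letting $\zeta$ be real shows that $v\in T_xP$, so $P$ contains a curve $x-sv+O(s^2)$. By $(**)$, its $j$th component lies in $f_j(\Delta)$ for small $s>0$. By (\ref{sides}) the curve then lies in both $P^+$ and $P^-$, which is absurd. So $f$ is an embedding.

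The cycle $f(D)-\overline{P^+}$ has degree $0$ over the first factor and $1$ over the second, so $c_1$ takes the value $2$ on it. The total Maslov index is therefore $4$, and the normal index is $2$.

A nearby disk is also embedded. If its boundary lies on an admissible graph, each of its components is injective on $\partial D$ and omits a value. The argument principle then makes each component injective on $D$.
\end{proof}

The K\"ahler form used in \cite{lmew} can degenerate when $\psi$ is not a diffeomorphism, so we will obtain compactness by a direct length-area argument. First we connect $P$ to the standard sphere.

\begin{lem}\label{path}
There is a smooth isotopy $P_s$, $s\in[0,1]$, from the graph $P_0$ of complex conjugation to $P_1=P$, such that $P_s$ is the graph of an orientation-reversing diffeomorphism for all $s<1$.
\end{lem}

\begin{proof}
Let $p$ be either projection $P\to\CP_1$, and orient $P$ for the moment so that the Jacobian of $p$ is non-negative. By total reality $dp$ never vanishes. Near a critical point there are thus oriented coordinates, centered at that point, in which $p(x,y)=(x,h(x,y))$ with $h_y\geq0$. Since $p$ is injective, $h_y(0,y_0)>0$ for some small $y_0>0$. Let $w(y)$ be a compactly supported function whose derivative is a narrow bump at $0$ minus a narrow bump at $y_0$, and let $\chi(x)$ be a narrow bump at $0$. Under the variation $\dot p=(0,\chi(x)w(y))$, the first variation of the Jacobian is non-negative on the whole critical set, and positive at the chosen point.

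A finite sum of such variations is positive on the whole critical set, which is compact. Exponentiating it deforms $p$ through maps of positive Jacobian, and these are diffeomorphisms. Do this for both projections, and then use the connectedness of the space of orientation-reversing diffeomorphisms of $S^2$ \cite{smale}.
\end{proof}

\begin{lem}\label{compact}
Let $s_n\to s$, and let $f^n$ be welding disks for $P_{s_n}$. If $f^n(1)$, $f^n(i)$, $f^n(-1)$ converge to three distinct points, then a subsequence converges in $C^\infty$ to a welding disk for $P_s$.
\end{lem}

\begin{proof}
Let $\psi_n$ be the homeomorphism with graph $P_{s_n}$. The $\psi_n$ and their inverses converge uniformly. By (\ref{sides}), the formula
\begin{equation}\label{double}
H_n(\zeta)=\begin{cases} f_1^n(\zeta), & |\zeta|\leq1,\\ \psi_n^{-1}\circ f^n_2(1/\bar\zeta), & |\zeta|\geq1\end{cases}
\end{equation}
defines a homeomorphism of $\CP_1$. We claim that the $H_n$ are equicontinuous.

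Consider the spherical circle of radius $r$ about any point. The unit circle cuts it into at most two arcs. Let $l(r)$ be the total length of their images under $f_1^n(\zeta)$ and $f_2^n(1/\bar\zeta)$ respectively. These maps are injective and conformal, so the Cauchy-Schwarz inequality gives $\int_0^1 l(r)^2\,dr/r\leq C$ for an absolute constant $C$. For small $\delta$, some $r\in(\delta,\sqrt\delta)$ therefore has $l(r)^2\leq2C/|\log\delta|$. The image of this circle under $H_n$ is a Jordan curve of uniformly small diameter, and so bounds a domain of uniformly small diameter. The outside of the circle contains at least two of $1,i,-1$, whose images stay apart. The small domain is thus the image of the inside, which proves the claim.

Pass to a subsequence with $H_n\to H$ and $f^n\to f$ uniformly. The $f_j$ are non-constant, so they are univalent on $\Delta$ by Hurwitz's theorem. Suppose that $H(\zeta)=H(\zeta')$ with $\zeta\neq\zeta'$. Pull back by $H_n$ the short arcs from $H_n(\zeta)$ to $H_n(\zeta')$, and take a Hausdorff limit. This gives a continuum through $\zeta$ and $\zeta'$ on which $H$ is constant. It has at most two points off the unit circle, so it contains an arc of that circle. Then $f_1$ is constant, a contradiction. Hence $H$ is injective, and $f$ is a welding disk.

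Finally, an ambient isotopy converts the moving boundary condition into a fixed one with converging complex structures. Locally bounded first derivatives then imply $C^\infty$ subconvergence \cite[Theorem 4.1.1]{ms}. If the $df^n$ were unbounded, rescaling at their maxima would, by the same theorem, produce a non-constant limit on a plane or half-plane. Equicontinuity excludes this.
\end{proof}

\begin{lem}\label{three}
The welding disks for $P$ form a smooth $6$-manifold, and evaluation at $1,i,-1$ is a diffeomorphism onto the space of triples of distinct points of $P$.
\end{lem}

\begin{proof}
A line bundle on $D$ with real boundary condition of Maslov index $2$ doubles to $\mathcal O(2)$. Its Cauchy-Riemann operator is therefore surjective, with kernel the real quadratics \cite{lebrsb}, \cite[Appendix C]{ms}. This applies to both the tangent and the normal bundle of a welding disk. By Lemma \ref{embedded} and the implicit function theorem, the welding disks form a $6$-manifold, and persist under small deformations of $P$ through admissible graphs. An infinitesimal variation which vanishes at three boundary points has zero normal part, and then zero tangential part. So evaluation is a local diffeomorphism.

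Carry a given triple along the isotopy of Lemma \ref{path}. The pairs $(s,f)$, where $f$ is a welding disk for $P_s$ with the prescribed values, form a compact space by Lemma \ref{compact}. Its projection to $[0,1]$ is a local homeomorphism, and hence a covering. When $s=0$, the homeomorphism (\ref{double}) is holomorphic, so welding disks correspond to M\"obius transformations. Exactly one of these has the prescribed values. The covering therefore has one sheet.
\end{proof}

Reparameterization by $\operatorname{Aut}(D)$ acts freely and properly on these embeddings. We define $M_\psi$ to be the quotient, which is a connected $3$-manifold. It carries a tautological disk bundle $\cZ$, with a smooth evaluation map $f:\cZ\to Z$. The first assertion of the next lemma is a version of Hitchin's construction \cite{hitchin}; see also \cite{nakata}.

\begin{lem}\label{weyl}
There is a unique Weyl structure on $M_\psi$ whose bundle of half-conics is identified with $\cZ$ so that $\cI=f^*\Lambda^{1,0}$. It is Einstein-Weyl, naturally space-time oriented, and space-like Zoll.
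\end{lem}

\begin{proof}
The tangent space $T_mM_\psi$ consists of the real holomorphic sections of the normal bundle of the disk, that is, of real quadratics. These have no common zero, so $\cI:=f^*\Lambda^{1,0}$ has rank two. It is involutive because $\Lambda^{1,0}$ is. Its elements which annihilate the fiber are the multiples of the evaluation $\alpha=e^0+2\zeta e^1+\zeta^2e^2$ of the quadratics. This determines $[g]$, and identifies $\cZ_m$ with half of the conic of null planes.

The bundle $\cI$ is spanned by $\alpha$ and a form $d\zeta+\eta$. Where $\partial_\zeta f_j\neq0$, we have $\eta\equiv d_Mf_j/\partial_\zeta f_j \bmod\alpha$, with $d_M$ the differential at fixed $\zeta$. Thus $\eta\,\partial_\zeta$ is a holomorphic section over $\cZ_m$ of
$$\mathcal O(2)\otimes\left[(T_m^*M_\psi\otimes\CC)/\langle\alpha\rangle\right].$$
It is real on the boundary, where $\cI$ restricts to $f^*T^*P\otimes\CC$, so it extends over the conic by reflection. Since $\langle\alpha\rangle\cong\mathcal O(-2)$ and $H^1(\CP_1,\mathcal O)=0$, it is represented by a real quadratic as in (\ref{beta}), unique up to adding $c\alpha$ with $c\in\RR$. So there are local conformal connections, possibly with torsion, which induce $\cI$. They differ from one another by terms
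\begin{equation}\label{change}
(v,w)\longmapsto c\,v\times w+\phi(v)w,
\end{equation}
where $c$ is a function, $\phi$ is a $1$-form, and $\times$ is the cross product.

Use a volume form to view the torsion of such a connection as a bilinear form $T$ on covectors. Since $\nabla\alpha\equiv\beta\otimes\partial_\zeta\alpha$ modulo terms with values in $\langle\alpha\rangle$, the equation $d\alpha\wedge\alpha\wedge\beta=0$ says that $T(\alpha,\alpha)=0$ for all $\zeta$. Hence the trace-free symmetric part of $T$ vanishes. The change (\ref{change}) adds $2c\,v\times w+\phi(v)w-\phi(w)v$ to the torsion, so exactly one choice of $c$ and $\phi$ removes the trace and skew parts. This proves existence and uniqueness, and Cartan's criterion shows that the structure is Einstein-Weyl.

The boundary orientation of the disks gives a space orientation, and we declare the future to be the direction in which $P^+$ grows. On $N=\partial\cZ$ the map $f$ is a submersion which is constant on leaves. The orbits in $\cS$ are therefore the components of the fibers of the submersion $(a,b)\mapsto(f(a),f(b))$. Such a fiber consists of the disks whose boundaries pass through two given points $x\neq y$. On each of these disks, the boundary arc from $x$ to $y$ contains a point $z$ equidistant from both, and we can parameterize so that $1,i,-1$ go to $x,z,y$. By Lemma \ref{compact} the fiber is compact. Every orbit is thus a circle.
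\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The last sentence of the theorem follows from Lemma \ref{global}, so we need only compare the two constructions.

Start with $\psi$, and let $(Z',P')$ be the pair which Lemma \ref{surface} assigns to $M_\psi$. Since $f^*\Lambda^{1,0}=\cI$, the evaluation map is constant on leaves and on lifted time-like geodesics. It descends to a continuous map $Z'\to Z$, which restricts to a local diffeomorphism $P'\to P$ and a local biholomorphism $Z'-P'\to Z-P$. Both restrictions are proper. Their targets are simply connected, since $Z-P$ is a topological plane bundle over $S^2$. So $Z'\to Z$ is bijective, and it is biholomorphic by removal of singularities. By our conventions it matches the orientations of $P'$ and $P$, and hence the order of the factors. We thus recover $\psi$.

Start instead with $M$, and let $\psi$ be given by Lemma \ref{graph}. Each $D_m$ is a welding disk, so we have a smooth map $M\to M_\psi$. It is a local diffeomorphism because its derivative is $v\mapsto\alpha(v)$, and it is injective by Lemma \ref{global}(i). It is proper, since the proper function $\Omega:M\to(0,1)$ factors continuously through it. As $M_\psi$ is connected, it is a diffeomorphism. It preserves $\cI$ and the orientations, so it is an isomorphism by the uniqueness in Lemma \ref{weyl}.
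\end{proof}

\bigskip

We next identify the conformally compact members of the family.

\begin{proof}[Proof of Theorem \ref{B}]
When $\psi$ is a diffeomorphism, the welding disks are the disks of \cite[Lemma 3]{lmew}. It is shown in that paper that their moduli space is conformally compact, for the Einstein-Weyl structure whose totally geodesic null surfaces consist of the disks through a point of $P$. This is our $M_\psi$.

Conversely, let $M$ be globally hyperbolic and conformally compact. Its compactification $X$ has space-like boundary $\scri_-\sqcup\scri_+$. We use the following facts from \cite[Lemma 1]{lmew} and its proof. The $\scri_\pm$ are spheres, and every null geodesic runs from one to the other. Those leaving $x\in\scri_-$ sweep out an immersed cylinder, with Jacobi fields parallel modulo the null direction, and refocus at a point $x'\in\scri_+$. The scattering map $x\mapsto x'$ is a diffeomorphism.

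These cylinders are totally geodesic, so their lifts are the leaves of $N$. Adding the vertices $x$ and $x'$ turns a cylinder into a sphere, which projects along a time-like vector field to $\scri_-$ by a local homeomorphism. This projection is a homeomorphism, so the cylinder is embedded. Distinct points of any $N_m$ therefore have distinct past end-points. For $x\neq y$, the closed cones from $x$ and $y$ do not meet on $\partial X$, so their intersection is a compact subset of $M$. The end-point map $\cS\to\scri_-\times\scri_-$ thus has compact fibers, and $M$ is space-like Zoll. By Theorem \ref{A}, $M\cong M_\psi$ for an admissible $\psi$, and the end-point maps identify $P$ smoothly with each of $\scri_\pm$. It remains to show that $\varpi_1$ and $\varpi_2$ are conformal on $\scri_-$ and $\scri_+$ respectively.

Let $x$ be a regular point of $\varpi_1|_P$. Such points are dense, because this map is injective. In affine coordinates centered at $x$,
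$$\psi(z)=\lambda\bar z+\mu z+O(|z|^2),$$
where $\lambda\neq0$ by total reality. Let $m$ lie at parameter distance $\epsilon$ from $x\in\scri_-$ on a time-like curve in $X$. Then $C_m$ is the trace of the past light cone of $m$ on $\scri_-$, and after dilation by $1/\epsilon$ it converges smoothly to a round circle in $T_x\scri_-$. So the domains $U_\epsilon=\varpi_1(P_m^+)$, similarly dilated, converge to an ellipse $U$.

On $\partial U_\epsilon$, the function $\psi$ agrees with $f_2\circ f_1^{-1}$, which is meromorphic on $U_\epsilon$ with a single simple pole $z_\epsilon$. Hence $\oint_{\partial U_\epsilon}(z-z_\epsilon)^j\psi\,dz=0$ for $j=1,2$. Along a sequence with $z_\epsilon/\epsilon\to z_0$, we obtain
$$0=\oint_{\partial U}(z-z_0)^j(\lambda\bar z+\mu z)\,dz=2i\lambda\int_U(z-z_0)^j\,dA,\qquad j=1,2.$$
The first equation says that $z_0$ is the center of $U$, and the second then says that $U$ is round. So $\varpi_1:\scri_-\to\CP_1$ satisfies the Cauchy-Riemann equations on a dense set, and hence everywhere. Being a homeomorphism, it is a biholomorphism. Reversing time gives the same conclusion for $\varpi_2$ on $\scri_+$, whose space orientation is opposite to that of $P$. Thus $\psi$ is the scattering map.
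\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A component of the space-time orientation cover is some $M_\psi$, with finite deck group $G\neq1$. By the uniqueness in Lemma \ref{surface}, $G$ acts on $(Z,P)$. An element acts holomorphically if it preserves the orientation of the circles $N_m$, and anti-holomorphically otherwise. Define $\Omega$ by a $G$-invariant area density. Then $G$ acts freely on the sphere $\Sigma=\Omega^{-1}(\frac12)$, so $G=\{1,\iota\}$, where $\iota$ reverses the orientation of $\Sigma$. Hence $\iota$ reverses the circles $N_m$, and is anti-holomorphic on $Z$.

By Lemma \ref{global}(i), $N|_\Sigma\cong UTP$, and $\iota$ acts on this space by $\tau\mapsto-d\iota(\tau)$. This action is free, so $d\iota$ has no eigenvalue $-1$ at any fixed point in $P$. The involution $\iota|_P$ is therefore either the identity or fixed-point-free.

In the first case, $\iota$ must interchange the factors of $Z$, and since it fixes $P$ pointwise, $\psi$ is anti-holomorphic. Then $M_\psi$ is de Sitter space, the space of oriented round circles. The map $\iota$ reverses the orientation of each circle, and so equals $-1$.

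In the second case, $\iota$ reverses the orientation of $P$, and so cannot interchange the factors. It acts on each factor by a fixed-point-free anti-holomorphic involution. After M\"obius transformations, $\iota=\mathfrak a\times\mathfrak a$, and $\psi$ commutes with $\mathfrak a$. Conversely, for such a $\psi$ this involution acts on $M_\psi$, preserving the Weyl structure and $\Omega$. It acts freely, because by Brouwer's theorem no closed disk $f_1(D)$ is $\mathfrak a$-invariant. The quotient is space-like Zoll and diffeomorphic to $\RP^2\times\RR$.
\end{proof}

Some questions remain. Lemma \ref{path} shows that every admissible graph is a smooth limit of graphs of diffeomorphisms, so the new manifolds are, at the level of twistor data, limits of conformally compact ones. It would be interesting to describe their asymptotic geometry near the points where $P$ is tangent to a ruling, beginning with the example (\ref{example}). The manifolds of \cite{honda} are covered by Theorem \ref{A}, and Theorem \ref{B} reduces their conformal compactness to the absence of such tangencies, but we have not decided whether tangencies occur for them. Finally, the equicontinuity argument of Lemma \ref{compact} makes no use of smoothness, and one may ask whether less regular homeomorphisms give rise to weak solutions of the Einstein-Weyl equations.

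\end{document}
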